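\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\area}{\mathrm{area}}

\title[The Blaschke problem for stationary spacetimes]{The Blaschke problem for stationary spacetimes and pre-Randers metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spacetime is called wiedersehen if the light rays issuing from any event meet again at their first conjugate point. We prove that a simply connected wiedersehen stationary-complete spacetime of dimension $2+1$, satisfying the observer-manifold condition, is conformal to the Einstein static universe seen by rigidly rotating observers. Equivalently, the wiedersehen pre-Randers metrics on a simply connected surface are the Katok metrics, up to scale and exact forms. No causality or geodesic completeness is assumed. In higher dimensions we reach the same conclusion when the second refocusing occurs at the emitting observer, and also when the symmetry group has maximal rank; the latter condition is necessary as well. We also obtain a sharp area inequality whose extremals are the Katok metrics.
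\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to determine which stationary spacetimes focus light perfectly. In Riemannian geometry this is Blaschke's wiedersehen problem: if the geodesics from each point reconverge at their first conjugate point, must the manifold have constant curvature? The answer is affirmative, by Green \cite{Gr} for surfaces and by Berger, Kazdan, Weinstein and Yang \cite{Be,We,Ya} in general. The refocusing of light rays has been studied, among others, by Guillemin \cite{Gu} and by Chernov, Kinlaw and Sadykov \cite{CKS}. Herrera and Javaloyes \cite{HJ} showed that the conformal geometry of a stationary-complete spacetime with the observer-manifold condition is encoded in a pre-Randers metric $F=\sqrt h+\omega$, where $\omega$ is an arbitrary one-form. So the question becomes the Blaschke problem for such metrics or, equivalently, for magnetic geodesics.

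The one-form changes the problem in two respects. First, there are more models. The Katok metrics \cite{Ka73,Zi} are wiedersehen, although they may have only finitely many closed geodesics. They are the Randers spheres of constant flag curvature one \cite{BRS}, and their spacetimes are conformally flat \cite{GHWW}. Second, geodesics cannot be reversed. Hence the refocusing map $A$ need not be an involution, and the periodicity of the geodesic flow, on which the Riemannian proof relies, is lost. Rigidity does fail for general Finsler metrics, as Bryant's spheres of constant curvature show \cite{Br}. It also fails if one merely asks that all the magnetic geodesics be closed \cite{ABB}.

The main result is Theorem \ref{thm:main}. It solves the problem completely for spacetimes of dimension $2+1$: a wiedersehen pre-Randers metric on a simply connected surface is a Katok metric, up to a constant factor and an almost isometry. In particular, perfect focusing creates an axial symmetry and forces conformal flatness. In arbitrary dimension the same classification is obtained if $A^2=\id$, or if the almost isometries contain a torus of the largest possible dimension. We know of no earlier classification of this kind, even for Randers metrics on $\Sp^2$.

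The proof has three ingredients. We first show that $A$ is an almost isometry (Proposition \ref{prop:A}). Next, averaging over the Liouville measure gives a comparison inequality in which the one-forms disappear (Proposition \ref{prop:average}). On a surface, the conformal type of the pair $(h,A)$ singles out one Katok metric, and we apply the inequality in both directions. This conformal comparison goes back to Pu \cite{Pu} and Katok \cite{Ka88}. Liouville averages and reversal of curves were used for magnetic boundary rigidity by Dairbekov, Paternain, Stefanov and Uhlmann \cite{DPSU}. Finally, in higher dimensions we use the spacetime to change the timelike Killing field, in such a way that $A$ becomes an involution (Proposition \ref{prop:untwist}).

We do not solve the problem in full for $\dim S\geq3$. The case left open is that in which $A^2\neq\id$ and no symmetry of maximal rank is known in advance. Nor do we settle whether every energy level of an exact magnetic flow has a periodic orbit, which would remove the ``almost all'' from the last corollary of \cite[\S 5]{HJ}; see \cite{ABM} for the status of that question.

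In \S\ref{s:prelim} we fix notation and describe the models. In \S\ref{s:wied} we study the topology, causality and symmetries of wiedersehen metrics. The classification is proved in \S\ref{s:class} and applied in \S\ref{s:app} to non-exact magnetic fields and to periodic light rays. An Appendix contains the facts on torus actions that we need.

\section{Preliminaries on pre-Randers metrics}\label{s:prelim}

Throughout, $S$ is a connected manifold of dimension $n\geq2$ and all the data are smooth. A \emph{pre-Randers metric} is a function
\[
F(v)=|v|_h+\omega(v),\qquad v\in TS,
\]
where $h$ is a Riemannian metric and $\omega$ is any one-form. We write $\ell_F$ for the associated length, and $d_F(x,y)\in[-\infty,\infty)$ for the infimum of the lengths of the piecewise smooth curves from $x$ to $y$. The \emph{pregeodesics} are the regular critical curves of $\ell_F$. When parametrized by $h$-arclength, they are the solutions of the magnetic equation
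\begin{equation}\label{eq:mag}
h\Big(\frac{D\dot\gamma}{ds},\cdot\Big)=-d\omega(\dot\gamma,\cdot).
\end{equation}
Let $US$ be the unit tangent bundle of $h$, and let $\gamma_v$ be the solution with initial velocity $v\in US$. The flow $\phi_s(v)=\dot\gamma_v(s)$ preserves the Liouville measure of $h$. Its generator is denoted by $X$.

Suppose that we vary an arc of pregeodesic with initial and final unit velocities $v$ and $w$, and that its endpoints move with velocities $\zeta$ and $\eta$. Then the first variation of length is
\begin{equation}\label{eq:first}
\delta\ell_F=\big(h(w,\eta)+\omega(\eta)\big)-\big(h(v,\zeta)+\omega(\zeta)\big).
\end{equation}

\subsection{Light rays and conjugate points}
Following \cite{HJ}, an SOM-spacetime is a stationary-complete spacetime satisfying the observer-manifold condition. We recall from \cite[\S 3]{HJ} that each of them is conformal to
\[
\big(\R\times S,\ g_F=-(dt-\omega)^2+h\big)
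\]
for a pre-Randers metric $F$, its \emph{Fermat metric}. A vector $(\tau,v)$ is future timelike if and only if $\tau>F(v)$. The light rays, that is, the unparametrized future lightlike geodesics, are the curves $s\mapsto(t_0+\ell_F(\gamma_v|_{[0,s]}),\gamma_v(s))$. Adding an exact form to $F$ amounts to changing the slice $\{t=0\}$.

For $x\in S$, $v\in U_xS$ and $s>0$, put
\[
E_x(v,s)=\gamma_v(s),\qquad u_x(v,s)=\ell_F(\gamma_v|_{[0,s]}).
\]
We say that $\gamma_v(s)$ is \emph{conjugate} to $x$ if $dE_x$ is singular at $(v,s)$. By \eqref{eq:first},
\begin{equation}\label{eq:du}
du_x=\big(h(\dot\gamma_v(s),\cdot)+\omega\big)\circ dE_x.
\end{equation}
The map $(u_x,E_x)$ parametrizes the light cone of the event $(0,x)$, and \eqref{eq:du} shows that its differential has the same kernel as $dE_x$. So the conjugate points are those where the light cone fails to be immersed. This description involves neither the Killing field nor the conformal factor.

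\subsection{The Katok metrics}\label{s:katok}
Let $(\Sp^n,g_0)$ be the unit sphere and let $W$ be a Killing field with $|W|_{g_0}<1$, whose flow we denote by $e^{tW}$. Pull back the metric $-dt^2+g_0$ of the Einstein static universe by $(t,x)\mapsto(t,e^{-tW}x)$. The result is the SOM-spacetime
\[
g_W=-dt^2+g_0(dx-W\,dt,dx-W\,dt).
\]
Its Fermat metric is the \emph{Katok metric} $F_W=\sqrt{h_W}+\omega_W$, where
\begin{equation}\label{eq:katok}
h_W=\frac{g_0}{\lambda}+\frac{W^\flat\otimes W^\flat}{\lambda^2},\qquad
\omega_W=-\frac{W^\flat}{\lambda},\qquad \lambda=1-|W|_{g_0}^2,
\end{equation}
and $W^\flat=g_0(W,\cdot)$. The light rays of $g_W$ are the curves $(t,e^{tW}c(t))$, with $c$ a great circle of unit speed. Hence all the pregeodesics from $x$ have their first conjugate point at
\[
A_W(x)=-e^{\pi W}x,
\]
which they reach with $F_W$-length $\pi$. Note also that $F_W(W)<1$, because $(1,W)$ is future timelike.

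\section{Wiedersehen metrics and their causality}\label{s:wied}

\begin{defi}\label{def:wied}
A pre-Randers metric $F$ is \emph{wiedersehen} if there are a map $A:S\to S$ and a continuous function $\rho:US\to(0,\infty)$ such that, for every $x\in S$ and $v\in U_xS$, the pregeodesic $\gamma_v$ is defined on $[0,\rho(v)]$, has no point conjugate to $x$ for $0<s<\rho(v)$, and satisfies $\gamma_v(\rho(v))=A(x)$. We call $A$ the \emph{refocusing map}.
\end{defi}

The sphere $U_xS$ is connected, so \eqref{eq:first} shows that the \emph{refocusing time}
\[
T(x)=u_x(v,\rho(v))
\]
does not depend on $v$. (Here we use the smoothness of $\rho$, proved below.) Thus $F$ is wiedersehen exactly when the light rays from each event $(t,x)$ meet at their first conjugate point, which is the event $(t+T(x),A(x))$. This is a conformal property of the spacetime, independent of the Killing field.

The connectedness of $U_xS$ also implies that the property lifts to the universal covering. \emph{In the rest of this section, $F$ is wiedersehen and $S$ is simply connected.}

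\subsection{The refocusing map}

\begin{prop}\label{prop:sphere}
The maps $\rho$ and $A$ are smooth. Moreover, for each $x\in S$:
\begin{enumerate}[(i)]
\item the map $\Phi_x(v)=\phi_{\rho(v)}(v)$ is a diffeomorphism from $U_xS$ onto $U_{A(x)}S$;
\item $E_x$ induces a homeomorphism onto $S$ from the $n$-sphere $\Sigma_x$ obtained from the set $\{(v,s):v\in U_xS,\ 0\leq s\leq\rho(v)\}$ by collapsing each boundary component to a point.
\end{enumerate}
In particular, $S$ is homeomorphic to $\Sp^n$ and $A$ has no fixed points.
\end{prop}

\begin{proof}
Locally on $U_xS$, the continuous function $\rho$ is the hitting time of a hypersurface through $A(x)$ transverse to the pregeodesics. Hence it is smooth on $U_xS$. For $\zeta$ tangent to $U_xS$ at $v$,
\[
d\Phi_x(\zeta)=d\phi_{\rho(v)}\big(\zeta+d\rho(\zeta)X\big).
\]
Since $X$ is never vertical, $\Phi_x$ is an immersion between spheres of the same dimension, and so it is a covering.

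Suppose that $\Phi_x(v_1)=\Phi_x(v_2)$ with $v_1\neq v_2$. Then $\rho(v_1)\neq\rho(v_2)$, say $\rho(v_1)<\rho(v_2)$. There is a local diffeomorphism $\delta$ of $U_xS$ with $\delta(v_2)=v_1$ and $\Phi_x\circ\delta=\Phi_x$. For $v$ near $v_2$ it follows that
\[
E_x\big(v,\rho(v)-\rho(\delta(v))\big)=x .
\]
This gives a conjugate point along $\gamma_{v_2}$ before $\rho(v_2)$, a contradiction. So (i) holds.

Now let $\zeta$ be a local, nowhere vanishing, vertical vector field on $US$. Let $J(v,s)$ be the component of the Jacobi field $s\mapsto d\,\mathrm{pr}(d\phi_s(\zeta_v))$ orthogonal to $\dot\gamma_v(s)$, where $\mathrm{pr}:US\to S$ is the projection. By the formula for $d\Phi_x$, at $s=\rho(v)$ the field $J$ vanishes and its covariant derivative is $d\Phi_x(\zeta_v)\neq0$. The implicit function theorem, applied to a suitable component of $J$, shows that the continuous function $\rho$ is smooth on $US$. Then $A$ is smooth too.

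The map $\Sigma_x\to S$ is a local diffeomorphism away from the poles. Near any point $y$, each of the maps $(w,s)\mapsto\gamma_w(\pm s)$, with $w\in U_yS$ and $s\geq0$ small, is a system of polar coordinates. This shows that our map is a local homeomorphism at the first pole. At the second one, use in addition (i) and the identity $E_x(v,s)=\gamma_{\Phi_x(v)}(s-\rho(v))$. As $\Sigma_x$ is compact, the map is a covering, and it is a homeomorphism because $S$ is simply connected.
\end{proof}

We can now regard $u_x$ as a continuous function on $S$, with $u_x(x)=0$ and $u_x(A(x))=T(x)$. Away from $x$ and $A(x)$ it is smooth, and
\begin{equation}\label{eq:calib}
du_x=h(V_x,\cdot)+\omega,
\end{equation}
where $V_x$ is the unit vector field tangent to the pregeodesics from $x$.

\begin{prop}\label{prop:A}
For all $x,y\in S$ we have $d_F(x,y)=u_x(y)$; in particular, $d_F(x,A(x))=T(x)$. The refocusing map is an isometry of $h$, and
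\[
A^*\omega=\omega+dT,\qquad \phi_{\rho(v)}(v)=dA(v),\qquad \rho\circ\phi_s=\rho .
\]
\end{prop}

\begin{proof}
By \eqref{eq:calib}, $u_x$ is Lipschitz and $du_x\leq F$. Therefore every curve from $x$ to $y$ has length at least $u_x(y)$. This value is attained by a pregeodesic, which proves the first assertion.

Apply \eqref{eq:first} to a family of arcs $\gamma_v|_{[0,\rho(v)]}$ whose initial point moves with velocity $\zeta\in T_xS$. We obtain
\[
h\big(\Phi_x(v),dA(\zeta)\big)=h(v,\zeta)+\eta(\zeta),\qquad\text{where }\eta=dT+\omega-A^*\omega .
\]
Since $\Phi_x$ is onto, the transpose of $dA_x$ maps the unit cotangent sphere at $A(x)$ onto the unit cotangent sphere at $x$ translated by $\eta_x$. The image of a sphere by a linear map is symmetric about the origin. Hence $\eta_x=0$, the map $dA_x$ is an isometry, and $\Phi_x=dA_x$. Being a local isometry of a compact simply connected manifold, $A$ is an isometry.

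Finally, $A$ preserves $h$ and $d\omega$, so $dA$ commutes with the flow. For $w=\phi_s(v)$ this gives $\phi_{\rho(v)}(w)=dA(w)=\phi_{\rho(w)}(w)$. Thus $\rho(\phi_s(v))-\rho(v)$ lies in the group of periods of the orbit, which is discrete. By continuity in $s$, it is zero.
\end{proof}

In the terminology of \cite{HJ}, the map $A$ is an almost isometry of $F$. The position of the spacetime in the causal ladder is also determined.

\begin{cor}\label{cor:gh}
The spacetime $(\R\times S,g_F)$ is globally hyperbolic.
\end{cor}

\begin{proof}
As $S$ is compact, by \cite[Theorem 3.13]{HJ} it is enough to show that the symmetrization of $d_F$ is a distance. We have $d_F(x,y)+d_F(y,x)\geq d_F(x,x)=0$. Suppose that equality holds with $y\neq x$, and let $c$ be a minimizing pregeodesic from $y$ to $x$. Then $\ell_F(c)=u_x(x)-u_x(y)$. By \eqref{eq:calib}, $\dot c=V_x$ shortly before $c$ reaches $x$. This is impossible, because the integral curves of $V_x$ move away from $x$.
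\end{proof}

\subsection{An averaging inequality}\label{s:average}
Let $G$ be the compact Lie group of the isometries of $h$ that preserve $d\omega$. Since $S$ is simply connected, $G$ is the group of almost isometries of $F$. It contains $A$. Its elements preserve pregeodesics and conjugate points, so they preserve $\rho$ and commute with $A$.

Averaging $\omega$ over $G$ changes it by an exact form. After this change $\omega$ is $G$-invariant, and $T$ is constant by Proposition \ref{prop:A}. Let $\mu$ denote the Liouville measure on $US$, normalized to have total mass one.

\begin{prop}\label{prop:average}
Assume that $T$ is constant. Then $T>0$. Let $F'=\sqrt{h'}+\omega'$ be any pre-Randers metric on $S$ such that $d_{F'}(x,A(x))\geq T$ for every $x$. Then
\begin{equation}\label{eq:average}
\int_{US}|v|_{h'}\,d\mu(v)\geq1 .
\end{equation}
If moreover $h'=h$, then $d\omega'=d\omega$.
\end{prop}

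\begin{proof}
The function $\rho$ is a first integral, so the flow $v\mapsto\phi_{s\rho(v)}(v)$ of $\rho X$ preserves $\mu$. One-forms are odd functions on $US$ and have zero integral. Consequently,
\[
\int_{US}|v|_{h'}\,d\mu=\int_{US}F'\,d\mu=\int_{US}\int_0^1F'\big(\phi_{s\rho(v)}(v)\big)\,ds\,d\mu
=\int_{US}\frac{\ell_{F'}(\gamma_v|_{[0,\rho(v)]})}{\rho(v)}\,d\mu .
\]
Taking $F'=F$ gives $1=T\int\rho^{-1}d\mu$, so $T>0$. For $F'$ as in the statement, the numerator is at least $T$, and \eqref{eq:average} follows.

If $h'=h$, then \eqref{eq:average} is an equality. By continuity, all the arcs $\gamma_v|_{[0,\rho(v)]}$ then have $F'$-length $T$. So they minimize the $F'$-length, and they solve \eqref{eq:mag} for $\omega'$ as well as for $\omega$. Since $v$ is arbitrary, $d\omega'=d\omega$.
\end{proof}

We say that a wiedersehen metric is \emph{normalized} if $T\equiv\pi$. By the above, this can always be achieved, with $\omega$ invariant under $G$, by adding an exact form and multiplying by a positive constant. The Katok metrics are normalized.

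\section{The classification}\label{s:class}

\begin{thm}\label{thm:main}
Let $F$ be a wiedersehen pre-Randers metric on a simply connected manifold $S$ of dimension $n\geq2$, with refocusing map $A$. Assume one of the following:
\begin{enumerate}[(a)]
\item $n=2$;
\item $A^2=\id$;
\item the group $G$ of almost isometries contains a torus of dimension $\lfloor(n+1)/2\rfloor$.
\end{enumerate}
Then there are a constant $k>0$, a diffeomorphism $\psi:S\to\Sp^n$, a function $f$ and a Killing field $W$ of $\Sp^n$, with $|W|_{g_0}<1$, such that
\begin{equation}\label{eq:concl}
kF=\psi^*F_W+df .
\end{equation}
In particular, $(\R\times S,g_F)$ is conformal to the Einstein static universe. In case \textup{(b)}, $W=0$. Conversely, every metric of the form \eqref{eq:concl} is wiedersehen and satisfies \textup{(c)}.
\end{thm}

The converse follows from \S\ref{s:katok}, since $F_W$ is invariant under any maximal torus of $SO(n+1)$ containing the flow of $W$. The three cases are proved in the next three subsections.

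\subsection{Surfaces}
Let $h$ be a Riemannian metric on $\Sp^2$ and let $A$ be an isometry without fixed points. A compact group of conformal maps of the round sphere is conjugate to a subgroup of $O(3)$. So, by uniformization, a conformal diffeomorphism onto $(\Sp^2,g_0)$ conjugates $A$ to an element of $O(3)$ without the eigenvalue $1$. Such an element is $-R$, where $R$ is a rotation by an angle $\pi a$ with $0\leq a<1$. We call $a$ the \emph{twist} of $A$. In polar coordinates $(r,\varphi)$ about the axis of $R$, put $W=a\,\partial_\varphi$, so that $-R=A_W$.

\begin{lemma}\label{lem:model}
There is a diffeomorphism of $\Sp^2$ that carries $A$ to $A_W$ and $h$ to a metric conformal to $h_W$. Moreover, $\area(h_W)=4\pi/(1-a^2)$.
\end{lemma}

\begin{proof}
Here $\lambda=1-a^2\sin^2r$, and \eqref{eq:katok} reads
\[
h_W=\frac{dr^2}{\lambda}+\frac{\sin^2r}{\lambda^2}\,d\varphi^2=\frac{\sin^2r}{\lambda^2}\,(dz^2+d\varphi^2),
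\qquad z=\int_{\pi/2}^r\frac{\sqrt\lambda}{\sin r}\,dr .
\]
The coordinate $z$ ranges over $\R$, and $A_W(z,\varphi)=(-z,\varphi+\pi+\pi a)$. The same map has the same expression in the Mercator coordinates of $g_0$. Identifying the two systems of coordinates gives a conformal map $(\Sp^2,h_W)\to(\Sp^2,g_0)$ that commutes with $A_W$. It is a diffeomorphism also at the poles, by the removable singularity theorem. This proves the first claim. For the second,
\[
\area(h_W)=2\pi\int_{-1}^1\frac{dy}{(1-a^2+a^2y^2)^{3/2}}=\frac{4\pi}{1-a^2}.\qedhere
\]
\end{proof}

The next inequality does not require any refocusing. For $a=0$ and $\omega=0$ it is Pu's inequality \cite{Pu}.

\begin{thm}\label{thm:area}
Let $F=\sqrt h+\omega$ be a pre-Randers metric on $\Sp^2$, and let $A$ be an isometry of $h$ without fixed points and with twist $a$. If $d_F(x,A(x))\geq\pi$ for every $x$, then
\[
\area(h)\geq\frac{4\pi}{1-a^2}.
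\]
If equality holds, a diffeomorphism carries $A$ to $A_W$ and $F$ to $F_W+df$, for some function $f$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:model} we may assume that $A=A_W$ and $h=e^{2\chi}h_W$. Let $d\nu$ be the area element of $h_W$. Apply Proposition \ref{prop:average} to the wiedersehen metric $F_W$, with $F'=F$. Together with the Cauchy--Schwarz inequality, this gives
\[
\area(h_W)\leq\int e^\chi\,d\nu\leq\area(h)^{1/2}\,\area(h_W)^{1/2},
\]
which is the desired inequality. In the case of equality, $\chi$ is constant, and hence zero. Then $h=h_W$, and the last assertion of Proposition \ref{prop:average} yields $d\omega=d\omega_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, case \textup{(a)}]
Normalize $F$. By Propositions \ref{prop:sphere} and \ref{prop:A}, $S$ is a two-sphere and $(F,A)$ satisfies the hypotheses of Theorem \ref{thm:area}. Assume again that $A=A_W$ and $h=e^{2\chi}h_W$. Since $d_{F_W}(x,A(x))=\pi$, we can exchange the roles of the two metrics and apply Proposition \ref{prop:average} to $F$, with $F'=F_W$. We get
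\[
\area(h)\leq\int e^{-\chi}e^{2\chi}\,d\nu\leq\area(h)^{1/2}\,\area(h_W)^{1/2}.
\]
So equality holds in Theorem \ref{thm:area}, and \eqref{eq:concl} follows.
\end{proof}

\subsection{Light that returns to the observer}
We shall use the theorem of Berger, Kazdan, Weinstein and Yang \cite[Appendices D and E]{Be}, \cite{We,Ya} in the following form. \emph{A closed Riemannian manifold in which the cut locus of each point is a single point, at distance $\pi$, is isometric to the unit sphere.}

\begin{prop}\label{prop:return}
If $F$ is normalized and $A^2=\id$, then $\omega$ is exact and $(S,h)$ is isometric to the unit sphere.
\end{prop}

\begin{proof}
The reverse metric $F'=\sqrt h-\omega$ satisfies
\[
d_{F'}(x,A(x))=d_F(A(x),x)=d_F\big(A(x),A^2(x)\big)=\pi .
\]
By Proposition \ref{prop:average}, $-d\omega=d\omega$. Hence $\omega=df$, and the pregeodesics of $F$ are the geodesics of $h$. Proposition \ref{prop:A} shows that $f\circ A-f$ is constant, and this constant is zero because $f$ is bounded. So every geodesic of $h$ from $x$ reaches $A(x)$ with length $\pi$ and minimizes up to that point. The quoted theorem applies.
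\end{proof}

This proves case (b).

\subsection{Changing the Killing field}
In this subsection $F$ is normalized and $\omega$ is $G$-invariant. We identify the elements of the Lie algebra of $G$ with vector fields on $S$.

\begin{prop}\label{prop:untwist}
Suppose that some $\xi$ in the Lie algebra of $G$ satisfies $e^{2\pi\xi}=A^2$ and $F(\xi_x)<1$ for all $x\in S$. Then \eqref{eq:concl} holds with $k=1$.
\end{prop}

\begin{proof}
The vector field $\partial_t+\xi$ is Killing for $g_F$, and it is future timelike because $F(\xi)<1$. The diffeomorphism $\Theta(t,y)=(t,e^{t\xi}y)$ carries $\partial_t$ to $\partial_t+\xi$. Hence $\Theta^*g_F$ is again an SOM-spacetime. Let $F'=\sqrt{h'}+\omega'$ be its Fermat metric, which is wiedersehen.

In $g_F$, the light from $(t,x)$ refocuses at $(t+\pi,A(x))$. As $A$ commutes with $G$, in $\Theta^*g_F$ the light from $(t,y)$ refocuses at $(t+\pi,e^{-\pi\xi}A(y))$. So $F'$ is normalized, and its refocusing map $e^{-\pi\xi}A$ is an involution. By Proposition \ref{prop:return}, $\omega'=df$ and $(S,h')$ is the unit sphere.

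The maps $(t,y)\mapsto(t,e^{s\xi}y)$ are isometries of $\Theta^*g_F$, so the flow of $\xi$ preserves $h'$ and $df$. Thus $\xi$ is a Killing field of $h'$, and $df(\xi)$ is constant. This constant is zero, as one sees at a maximum of $f$. It follows that $\psi(x)=e^{-f(x)\xi}x$ is a diffeomorphism.

Put $\tau=t-f(x)$. The metric $g_F$ is conformal to the pullback of $-d\tau^2+h'$ by
\[
(t,x)\longmapsto(\tau,e^{-t\xi}x)=\big(\tau,e^{-\tau\xi}\psi(x)\big).
\]
In other words, it is conformal to the pullback of the metric $g_\xi$ of \S\ref{s:katok} by the map $(t,x)\mapsto(t-f(x),\psi(x))$. This map preserves $\partial_t$, which is timelike, so $|\xi|_{h'}<1$. Comparing the future lightlike vectors, we find $F=\psi^*F_\xi+df$.
\end{proof}

It remains to construct $\xi$. Let $m=\lfloor(n+1)/2\rfloor$, and let $\T\subset G$ be a torus of dimension $m$, with Lie algebra $\mathfrak t$ and isotropy groups $\T_x$. Consider the closed set
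\[
Y=\{x\in S:\dim\T_x\geq m-1\}.
\]
Refocusing allows us to check the inequality $F(\xi)<1$ on this small set only.

\begin{lemma}\label{lem:max}
The set $Y$ is not empty, and $\max_SF(\xi)=\max_YF(\xi)$ for every $\xi\in\mathfrak t$.
\end{lemma}

\begin{proof}
Let $x$ be a maximum point of $y\mapsto F(\xi_y)$, and suppose that $\xi_x\neq0$. Write the curves near the orbit $e^{s\xi}x$ as $e^{s\xi}y(s)$. By invariance their length is $\int F(\xi_{y}+\dot y)\,ds$, and the constant curve $y=x$ is critical for this functional. So the orbit is a pregeodesic, and therefore $e^{s\xi}x=A(x)$ for some $s>0$.

The set $C_x=\{g\in\T:gx=A(x)\}$ is either empty or a coset of $\T_x$. The closed group generated by $\T$ and $A$ is compact and abelian, so its action on $S$ has finitely many isotropy groups. Hence only finitely many sets $\T_x$ and $C_x$ occur.

If $x\notin Y$, then $\dim\T_x\leq m-2$. In this case, the elements $\xi$ such that $\xi_x=0$, or $e^{s\xi}\in C_x$ for some $s>0$, lie in a countable union of proper linear subspaces of $\mathfrak t$. Thus, for a dense set of $\xi\in\mathfrak t$, all the maximum points belong to $Y$. The lemma follows by continuity in $\xi$.
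\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, case \textup{(c)}]
By Proposition \ref{prop:untwist} and Lemma \ref{lem:max}, it suffices to find $\xi\in\mathfrak t$ with $e^{2\pi\xi}=A^2$ and $F(\xi)<1$ on $Y$.

We use Lemma \ref{lem:torus} in the Appendix. It gives $Y=Y_1\cup\dots\cup Y_m$, where $\T$ acts on $Y_j$ through a character $w_j$, and the numbers $dw_j(\xi)$ can be prescribed independently. Each $Y_j$ is a component of the fixed set of $\ker w_j\subset G$. Hence the pregeodesics tangent to $Y_j$ stay in it, and $A(Y_j)=Y_j$. By the last assertion of that lemma, it is enough to choose each $dw_j(\xi)$ so that $e^{2\pi\xi}=A^2$ and $F(\xi)<1$ on $Y_j$.

Suppose that $n$ is even. Then $Y_j$ is a two-sphere, and the restriction of $F$ to it is a normalized wiedersehen metric. By case (a), we may identify this restriction with $F_W+df$, and $A$ with $A_W$. If $W=0$, then $A^2=\id$ on $Y_j$, and we take $dw_j(\xi)=0$.

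If $W\neq0$, then $A^2=e^{2\pi W}$ is a nontrivial rotation of $Y_j$. The circle of isometries induced by $\T$ commutes with it, so it fixes both poles and is the flow of $W$ up to parametrization. Choose $dw_j(\xi)$ so that $\xi=W$ on $Y_j$. The form $df=\omega-\omega_W$ is invariant under this flow. Hence $df(W)$ is constant, and it vanishes at the poles. Therefore $F(\xi)=F_W(W)<1$ on $Y_j$.

Suppose now that $n$ is odd. Then $Y_j$ is a circle orbit. Let $Z$ be the invariant vector field on $Y_j$ whose flow has period $2\pi$. The restriction of $A$ commutes with this flow and has no fixed points, so it is $e^{2\pi bZ}$ with $0<b<1$. By Proposition \ref{prop:sphere}(ii), both arcs of $Y_j$ from $x$ to $A(x)$ have length $\pi$. This means that
\[
F(Z)=\frac1{2b},\qquad F(-Z)=\frac1{2(1-b)} .
\]
Choose $dw_j(\xi)$ so that $\xi=(2b-1)Z$ on $Y_j$. Then $e^{2\pi\xi}=A^2$ on $Y_j$, and
\[
F(\xi)=1-\frac1{2\max\{b,1-b\}}<1.\qedhere
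\]
\end{proof}

\begin{rem}
Condition (c) holds automatically when the closure of the group generated by $A$ has dimension $\lfloor(n+1)/2\rfloor$. Therefore a wiedersehen SOM-spacetime that is not conformally flat, if there is one, has dimension at least $3+1$, and $A^2$ is a nontrivial isometry whose powers generate a closed group of smaller dimension.
\end{rem}

\section{Applications to magnetic geodesics and periodic light rays}\label{s:app}

\subsection{Non-exact magnetic fields}
Replace $-d\omega$ in \eqref{eq:mag} by an arbitrary closed two-form $\Omega$. Definition \ref{def:wied} still makes sense for the magnetic geodesics of unit speed, but it produces no new examples.

\begin{cor}
If $(h,\Omega)$ is wiedersehen, then the universal covering of $S$ is homeomorphic to a sphere and the lift of $\Omega$ is exact. If $n=2$, the lift of $(h,\Omega)$ is, up to a diffeomorphism and a common rescaling of lengths, one of the systems $(h_W,-d\omega_W)$.
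\end{cor}

\begin{proof}
We may assume that $S$ is simply connected. The proof of Proposition \ref{prop:sphere} uses only the flow, so $S$ is homeomorphic to $\Sp^n$. For $n\geq3$ this already implies exactness.

Let $n=2$. The form $\Omega$ has a primitive on the disc $S\setminus\{A(x)\}$. By \eqref{eq:calib}, the one-form $h(V_x,\cdot)$ is then a primitive of $\Omega$ on $S\setminus\{x,A(x)\}$. It is bounded, so Stokes' theorem gives $\int_S\Omega=0$. Thus $\Omega$ is exact, and Theorem \ref{thm:main} applies.
\end{proof}

The first conjugate point cannot be replaced by a later one in this statement. For a nonzero constant field on the round two-sphere, all the orbits from $x$ meet again at $x$, which is their second conjugate point, and the field is not exact.

\subsection{Periodic light rays}
On $\Sp^2$, the Katok metric with $W=a\,\partial_\varphi$ has exactly two closed geodesics if $a$ is irrational, and all its geodesics are closed if $a$ is rational \cite{Ka73,Zi}. Closed pregeodesics of the Fermat metric correspond to $t$-periodic light rays, so Theorem \ref{thm:main} gives the following alternative.

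\begin{cor}
In a simply connected wiedersehen SOM-spacetime of dimension $2+1$, either all the light rays are $t$-periodic, or exactly two of them are, up to the flow of the Killing field. The first case occurs if and only if the refocusing map has finite order.
\end{cor}

\appendix
\section{Tori of maximal dimension acting on wiedersehen spheres}

We keep the notation of Lemma \ref{lem:max}. If a subgroup of $G$ fixes a point $x_0$, then $E_{x_0}$ is equivariant with respect to it. By Proposition \ref{prop:sphere}, the action of this subgroup on $S$ is topologically conjugate to its linear action on the unit sphere of $T_{x_0}S\oplus\R$. We call this the \emph{linear model at $x_0$}.

\begin{lemma}\label{lem:torus}
There is an isomorphism $(w_1,\dots,w_m):\T\to(\Sp^1)^m$ such that $Y=Y_1\cup\dots\cup Y_m$, where $Y_j$ is a component of the fixed set of $\ker w_j$. Each $Y_j$ is a two-sphere if $n$ is even, and a circle orbit if $n$ is odd. An isometry of $h$ that commutes with $\T$ and fixes $Y$ pointwise is the identity.
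\end{lemma}

\begin{proof}
Let $n=2m$. Since the Euler characteristic of $S$ is not zero, $\T$ has a fixed point $x_0$. Its action on $T_{x_0}S$ is faithful, so it is the standard action on $\C^m$. Let $w_1,\dots,w_m$ be the weights. In the linear model, $Y$ is the union of the unit spheres $Y_j$ of the subspaces $\C_j\oplus\R$, where $\C_j$ is the $j$-th coordinate line. The tangent planes of the $Y_j$ span $T_{x_0}S$. Hence an isometry that fixes $Y$ pointwise is the identity.

Let $n=2m-1$. Choose $x_0\in Y$ and put $\T_0=\T_{x_0}$. This group acts faithfully on $T_{x_0}S$, so it has dimension exactly $m-1$, and the orbit $Y_1=\T x_0$ is a circle. The group $\T_0$ fixes $Y_1$ pointwise, and thus it embeds in the orthogonal group $O(2m-2)$ of the normal space. A maximal torus of $O(2m-2)$ is its own centralizer. Therefore $\T_0$ is such a torus, and it acts on the normal space $\C^{m-1}$ in the standard way, with weights $\alpha_2,\dots,\alpha_m$.

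The linear model of $\T_0$ is the unit sphere of $\R^2\oplus\C^{m-1}$. Hence the fixed set of $\T_0$ is $Y_1$, and the fixed set $N_j$ of $\ker\alpha_j$ is a submanifold homeomorphic to $\Sp^3$. The two-torus $\T/\ker\alpha_j$ acts effectively on $N_j$, with cohomogeneity one. As $N_j$ is simply connected, the orbit space is an interval whose endpoints are two circle orbits, and all the other orbits are two-dimensional \cite{Mo}. One of these circles is $Y_1$; call the other one $Y_j$.

If $x\in Y$, then $\dim(\T_x\cap\T_0)\geq m-2$. By the linear model, $x$ lies in some $N_j$, and so in $Y_1\cup Y_j$. Thus $Y$ is the union of the disjoint circles $Y_1,\dots,Y_m$.

Let $w_j$ be a character whose kernel is the isotropy group of $Y_j$. The fixed set of $\ker w_j$ is contained in $Y$, so $Y_j$ is one of its components. We have $\ker w_1=\T_0$, and $\ker w_j\cap\T_0=\ker\alpha_j$ for $j\geq2$. Hence $(w_1,\dots,w_m)$ is injective, and it is an isomorphism by dimension.

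Finally, let $B$ be an isometry that commutes with $\T$ and fixes $Y$ pointwise. Its differential at $x_0$ fixes the tangent line of $Y_1$ and centralizes the maximal torus $\T_0$ on the normal space. So $B\in\T_0$. As $B$ fixes every $Y_j$, it belongs to all the kernels $\ker w_j$, and $B=\id$.
\end{proof}

\end{document}
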